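\documentclass[aip,jap,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\lm}{\ell_{\max}}

\begin{document}

\title{Transparent electrodes with nanorings: the circle is the optimal filler shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Random planar networks of open or closed conducting wires of arbitrary shape were studied analytically, with both the wire resistance and the junction resistance included. A lower bound on the sheet resistance was derived that holds at every number density. It depends on the wire only through its length, logarithmic capacity, and radius of gyration. For dense networks of smooth closed wires, we proved that the sheet conductance is linear in the number density up to a vanishing error, and we found the intercept exactly. The intercept combines the bending energy of the wire with a logarithmic energy of its curvature, which the mean-field approach misses. The circle is the only minimizer of this combination at a given length, while a free end or a corner makes the loss of conductance unbounded. Hence, at the same wire length and transparency, nanorings outperform any other wire shape once the network is sufficiently dense.
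\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Films of randomly deposited metal nanowires serve as transparent electrodes in displays, sensors, and photovoltaics.\cite{Hecht} Such a film is usually rated by the figure of merit $T^{10}/R_\Box$, where $T$ is the transparency and $R_\Box$ is the sheet resistance.\cite{Haacke} For thin wires of diameter $d$, mean length $\bar\ell$, and number density $n$, the transparency is $T=\exp(-n\bar\ell d)$ whatever their shape. It is therefore natural to ask which shape gives the largest sheet conductance, $G=R_\Box^{-1}$, when $n$ and $\bar\ell$ are given. Nanorings\cite{Azani18} have been proposed because they have no dead ends.\cite{Azani19} However, this argument applies to every closed loop.

In what follows, the resistance of a wire per unit length is unity. The junction resistance, $b\geqslant0$, is then the length of wire that has the same resistance as a junction. For rings of radius $r$ and $b=0$, Azani \emph{et al.}\cite{Azani19} obtained the estimate $G=8nr/\pi$ by a geometrical method.\cite{Kumar} A later mean-field approach (MFA) gave\cite{MFArings}
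\begin{equation}\label{eq:MFA}
R_\Box\approx\frac{1}{\pi nr}+\frac{b}{4\pi n^2r^4}.
\end{equation}
The MFA has been extended to mixtures of rings and sticks\cite{MFAmix} and to circular arcs.\cite{MFAarcs} It typically overestimates the simulated conductance. For $b=0$, it yields the shape-independent value
\begin{equation}\label{eq:G0}
G_0=n\bar\ell/2,
\end{equation}
which is a general upper bound for isotropic networks.\cite{Durand} The effective medium theory has recently been found to be inaccurate for nanowire networks.\cite{EMT} The effect of shape has been simulated for particular families of curves.\cite{Hicks,MFAarcs} At the densities studied in Ref.~\onlinecite{MFAarcs}, bending a stick into a ring lowered the conductance. We are not aware of a comparison over all shapes.

We prove three results. The model and the shape descriptors are defined in Sec.~\ref{sec:methods}.

(i) At every number density, a network of identical wires of length $\ell$, logarithmic capacity $c$, and radius of gyration $r_g$ obeys
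\begin{equation}\label{eq:main1}
R_\Box\geqslant\frac{2}{n\ell}+\frac{1}{\pi n^2\ell c^2}+\frac{\pi b}{n^2\ell^2r_g^2}.
\end{equation}

(ii) For any mixture of closed wires with bounded curvature and no corners,
\begin{equation}\label{eq:main2}
G=\frac{n\bar\ell}{2}-\Delta+o(1),\quad
\Delta=\frac{\langle\cE\rangle}{\bar\ell}+\frac{\pi b\langle\cW\rangle}{4\bar\ell},
\end{equation}
as $n\to\infty$. Here, $\cE$ is the logarithmic energy of the curvature, and $\cW$ is the bending energy. For all other mixtures, $\liminf(G_0-G)\geqslant\Delta$. If a positive fraction of the wires have an end or a corner, then $\Delta=\infty$.

(iii) For any mixture,
\begin{equation}\label{eq:main3}
\Delta\geqslant\frac{\pi}{\bar\ell}+\frac{\pi^3b}{\bar\ell^{\,2}}.
\end{equation}
Equality holds if and only if almost all the wires are circles and, when $b>0$, these circles have the same radius.

\section{Methods}\label{sec:methods}
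\subsection{Sampling}
A wire is an open or closed plane curve $\gamma$ without self-intersections. It consists of finitely many $C^2$ arcs and has length $\ell\leqslant\lm$. We use the arc length $s$ as the parameter, and write $\tau=\gamma'$ for the unit tangent and $\kappa=\gamma''$ for the curvature vector. The reference points $\gamma(0)$ form a Poisson process of intensity $n$ in an $L\times L$ square with periodic boundary conditions. The shapes are independent and identically distributed, and each wire is rotated through an independent uniform angle. Angle brackets denote the average over the shape and orientation of one wire, so that $\bar\ell=\langle\ell\rangle$. The average over networks is denoted by $\Ex$, and $\mu$ is the length measure on the network.

Two standard properties of the Poisson process are used.\cite{Last} First, as seen from one wire, the other wires form the same Poisson process. Second, if a field $g_i(x)$ is attached to each wire, then $\sum_ig_i(x)$ has mean $n\langle\int g\,dx\rangle$ and variance $n\langle\int|g|^2dx\rangle$.

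Every common point of two wires is a junction. The map $(s,t)\mapsto\gamma(s)-\tilde\gamma(t)$ has the Jacobian $|\tau(s)\times\tilde\tau(t)|$. Hence, the mean sum of a quantity $g(s,t)$ over the junctions of a given wire $\gamma$ is
\begin{equation}\label{eq:junc}
n\left\langle\iint g(s,t)\,|\tau(s)\times\tilde\tau(t)|\,ds\,dt\right\rangle,
\end{equation}
where the average is over the second wire, $\tilde\gamma$. In particular, there are $\lambda=2n\bar\ell/\pi$ junctions per unit length. A half-turn of $\tilde\gamma$ preserves the Jacobian and reverses any vector attached to $\tilde\gamma$. Such vectors therefore average to zero in Eq.~\eqref{eq:junc}.

\subsection{Electrical conductance}
We apply unit mean fields in two perpendicular directions and combine the two potentials into one vector, $x+\phi$. The periodic part $\phi$ has an $\mathbb{R}^2$-valued component $\phi_i$ with a square-integrable derivative on each wire $i$. The total dissipated power is
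\begin{equation}\label{eq:P}
P(\phi)=\int|\tau+\phi'|^2d\mu+\frac1b\sum_{\text{junctions}}|\phi_i-\phi_k|^2,
\end{equation}
where $i$ and $k$ are the wires that meet at a junction. When $b=0$, the sum is omitted and $\phi_i=\phi_k$ is required. Kirchhoff's laws are equivalent to the minimization of $P$, so the mean sheet conductance is
\[
G_L=\frac{\Ex\min_\phi P(\phi)}{2L^2}.
\]
We denote by $G$ any limit point of $G_L$ as $L\to\infty$. All results hold for every choice of limit points.

\subsection{Shape descriptors}\label{sec:shape}
The radius of gyration is defined by $\ell r_g^2=\int|\gamma-\bar\gamma|^2ds$, where $\bar\gamma$ is the centroid. The bending energy is $\cW=\int|\kappa|^2ds$. The logarithmic capacity is the coefficient $c>0$ of the conformal map
\begin{equation}\label{eq:f}
f(\xi)=c\,\xi+a_0+\sum_{k\geqslant1}a_k\xi^{-k}
\end{equation}
of the region $|\xi|>1$ onto the exterior of the wire.

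For a plane vector field $V$, let $D(V)=\int|\nabla V|^2dx$, and let $V'$ be its derivative along the wire. We define
\begin{equation}\label{eq:Edef}
\begin{split}
\cE&=\sup_V\left[2\int_\gamma\tau\cdot V'ds-D(V)\right]\\
&=\sup_{V\neq0}\frac{\left(\int_\gamma\tau\cdot V'ds\right)^2}{D(V)},
\end{split}
\end{equation}
where $V$ runs over $C^1$ fields with compact support. Integration by parts gives
\begin{equation}\label{eq:parts}
\int_\gamma\tau\cdot V'ds=-\int_\gamma\kappa\cdot V\,ds-\sum_pq_p\cdot V(p).
\end{equation}
Here, $q_p$ is the jump of $\tau$ at a corner or an end $p$, with $\tau=0$ beyond the ends.

Suppose that such a point $p$ exists. Let a disc of radius $\rho$ about $p$ contain no other one, and take $V=-q_p\min\{M,\ln^+(\rho/|x-p|)\}$. By smoothing, this Lipschitz field is admissible in Eq.~\eqref{eq:Edef}. As $M\to\infty$, Eq.~\eqref{eq:parts} gives $|q_p|^2M+O(1)$, while $D(V)=2\pi|q_p|^2M$. Thus, $\cE=\infty$.

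Now let the wire be closed and free of corners, and put
\[
v(x)=\frac1{2\pi}\int\ln|x-\gamma(s)|\,\kappa(s)\,ds .
\]
Then $\nabla^2v=\kappa\,ds$, and $v=O(1/|x|)$ at infinity because $\int\kappa\,ds=0$. Equation~\eqref{eq:parts} becomes $\int\nabla v:\nabla V\,dx$. Consequently, $\cE=D(v)$, i.e.,
\begin{equation}\label{eq:Elog}
\cE=-\frac1{2\pi}\iint\kappa(s)\cdot\kappa(t)\ln|\gamma(s)-\gamma(t)|\,ds\,dt .
\end{equation}
This quantity does not change when the wire is rescaled. For the unit circle, $v=x/2$ inside and $v=x/(2|x|^2)$ outside, so that $\cE=\pi$.

\section{Results}\label{sec:results}
\subsection{Upper bound at any number density}
We use a trial potential that is a sum of one-body fields, a device known from the theory of random media.\cite{Weissberg,Torquato} Let two $C^1$ fields with compact support, $V$ and $W$, be assigned to each shape. They are translated and rotated together with the wire. We set
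\[
\phi_i=-\sum_kV_k-W_i ,
\]
where the sum includes $k=i$. Thus, $V_i$ acts on the whole network, while $W_i$ acts only on the wire $i$. When $b=0$, we take $W=0$.

At a point of the wire $i$, the sum $\sum_{k\neq i}V_k'$ has zero mean, since $\int\nabla V\,dx=0$. By isotropy, its variance is $n\langle D(V)\rangle/2$. The mean power dissipated in the wires per unit area is therefore
\[
n\left\langle\int_\gamma|\tau-V'-W'|^2ds\right\rangle+nG_0\langle D(V)\rangle .
\]
At a junction, $\phi_i-\phi_k=W_k-W_i$. The cross term of its square vanishes in Eq.~\eqref{eq:junc}, so the junctions dissipate $(n\lambda/b)\langle\int_\gamma|W|^2ds\rangle$. Hence,
\begin{equation}\label{eq:var}
G\leqslant\frac n2\left\langle\inf_{V,W}\cF\right\rangle,
\end{equation}
where
\[
\cF=\int_\gamma|\tau-V'-W'|^2ds+G_0D(V)+\frac\lambda b\int_\gamma|W|^2ds .
\]
To justify taking the infimum for each shape separately, fix a countable dense list of pairs $(V,W)$ that starts with $(0,0)$. Assign to each shape the best of the first $m$ pairs. Then let $L\to\infty$, followed by $m\to\infty$.

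A suitable $V$ is supplied by the classical polarization problem.\cite{Polya} We identify the plane with $\mathbb C$ and fix $t>1$. Let $V=x-a_0$ inside the curve $f(|\xi|=t)$, which encloses the wire. Outside this curve, let
\[
V(f(\xi))=\frac{ct^2}{\bar\xi}+\sum_{k\geqslant1}a_k\xi^{-k}.
\]
The two expressions agree at $|\xi|=t$. Put $\Sigma=\sum_kk|a_k|^2t^{-2k}$. The inner Dirichlet integral is twice the enclosed area, i.e., $2\pi(c^2t^2-\Sigma)$. By conformal invariance, the outer one is $2\pi(c^2t^2+\Sigma)$. Their sum is $4\pi c^2t^2$. Since $V=O(1/|x|)$, it can be cut off far away and smoothed with a radial kernel, with an arbitrarily small change of $D(V)$. Letting $t\to1$, we obtain admissible fields $V^\ast$ such that
\begin{equation}\label{eq:cap}
(V^\ast)'=\tau\ \text{ on }\gamma,\qquad D(V^\ast)\to4\pi c^2 .
\end{equation}

Now take $V=\alpha V^\ast$, and $W=\beta(x-\bar\gamma)$ near the wire. In the limit,
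\[
\cF=\ell(1-\alpha-\beta)^2+4\pi c^2G_0\alpha^2+\frac{\lambda\ell r_g^2}{b}\beta^2 .
\]
Minimization over $\alpha$ and $\beta$ gives
\begin{equation}\label{eq:mix}
G\leqslant\frac n2\left\langle\left(\frac1\ell+\frac1{2\pi n\bar\ell c^2}+\frac{\pi b}{2n\bar\ell\,\ell r_g^2}\right)^{-1}\right\rangle .
\end{equation}
For identical wires, this is Eq.~\eqref{eq:main1}.

\subsection{Upper bound for dense systems}
Fix a shape and a pair $(V,W)$, and evaluate $\cF$ at $(V/G_0,\,bW/\lambda)$. As $n\to\infty$,
\begin{multline*}
\frac n2(\ell-\cF)\to\frac1{\bar\ell}\left[2\int_\gamma\tau\cdot V'ds-D(V)\right]\\
+\frac{\pi b}{4\bar\ell}\int_\gamma\left(2\tau\cdot W'-|W|^2\right)ds .
\end{multline*}
The supremum of the bracket is $\cE$. If the wire has an end or a corner, this is already infinite. Otherwise, by Eq.~\eqref{eq:parts}, the supremum of the last integral is $\cW$, and it is approached as $W\to-\kappa$ in $L^2(\gamma)$. Since $\ell-\inf\cF\geqslant0$, Fatou's lemma and Eq.~\eqref{eq:var} give, for any mixture,
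\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}(G_0-G)\geqslant\Delta .
\end{equation}

\subsection{Lower bound for dense systems}\label{sec:lower}
In this section, the wires are closed, have no corners, and satisfy $|\kappa|\leqslant K$. The density $n$ is large, and $L\to\infty$ is always taken first. Constants $C$ depend only on $K$, $\lm$, and $b$. Constants $C'$ may also depend on the mixture and on a small parameter $\varepsilon>0$, which is fixed until the end.

Each wire is a union of at most $C$ arcs along which the tangent turns by less than $\pi/3$. Its length inside any disc of radius $t$ is thus at most $Ct$. By Eq.~\eqref{eq:Elog}, this implies $\cE\leqslant C$.

Integration by parts in Eq.~\eqref{eq:P} gives
\[
P=\mu_{\rm tot}-2\int\kappa\cdot\phi\,d\mu+X,\qquad X=X_{\rm w}+X_{\rm j}.
\]
Here, $\mu_{\rm tot}$ is the total length, $X_{\rm w}=\int|\phi'|^2d\mu$, and $X_{\rm j}$ is the junction term of Eq.~\eqref{eq:P}. We say that a term has \emph{size} at most $y$ if, for all $\phi$, its modulus is at most $Y\sqrt X$, where the random variable $Y$ does not depend on $\phi$ and
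\[
\limsup_{n\to\infty}\limsup_{L\to\infty}\Ex Y^2/L^2\leqslant y^2 .
\]
The size of a sum does not exceed the sum of the sizes. A term of size zero is called negligible. If $\int\kappa\cdot\phi\,d\mu$ has size at most $y$, then $P\geqslant\mu_{\rm tot}-Y^2$, and so
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}(G_0-G)\leqslant y^2/2 .
\end{equation}
We show that $y$ can be taken arbitrarily close to $\sqrt{2\Delta}$. The idea is to split $\phi$ into a function of position and a remainder. The former will produce $\cE$, and the latter $\cW$.

\subsubsection{Good and bad blocks}
Divide the sample into square blocks of side $L/\lfloor L\rfloor$. Divide each block into $\lceil\sqrt n\,\rceil^2$ square cells of side $a$, so that $1/C\leqslant na^2\leqslant C$, and cut each cell into two triangles. Cut each wire into equal \emph{segments} of length between $a$ and $2a$. The direction of a segment is that of the tangent line at its midpoint.

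For a grid node $z$, let $\cS_z$ be the set of segments that come within $3a$ of $z$. Let $\cH_z$ and $\cV_z$ be the sets of segments whose midpoints are within $a$ of $z$ and whose directions are within $\pi/12$ of the horizontal and the vertical, respectively. Put $\delta=n^{-1/8}$. A closed block is \emph{good} if all its nodes and triangles satisfy
\begin{gather}
|\cS_z|\leqslant Cna,\qquad|\cH_z|,\,|\cV_z|\geqslant na/C,\label{eq:count}\\
\left|\frac1{G_0}\int_\triangle\tau\otimes\tau\,d\mu-|\triangle|\,\Id\right|\leqslant\delta|\triangle| ,\label{eq:fabric}
\end{gather}
where $\Id$ is the unit matrix. Otherwise, it is \emph{bad}. In a good block, $\mu(\triangle)\leqslant Cn|\triangle|$.

The three counts have means of order $na$, and the integral has mean $G_0|\triangle|\Id$. The counts, and the entries of the integral divided by $a$, are Poisson sums with terms bounded by $C$ and variances at most $Cna$. For a Poisson sum $Z$ with terms bounded by unity, Bernstein's inequality states that $|Z-\Ex Z|\geqslant t$ has probability at most $2\exp[-t^2/(2\operatorname{Var}Z+t)]$. Since $na\delta^2$ is of order $n^{1/4}$, a block is bad with probability at most $p_n=Cn\exp(-n^{1/4}/C)$.

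Bad blocks that share a side or a corner are grouped into clusters. A given block lies in at most $C^k$ connected sets of $k$ blocks. Each such set contains at least $k/C$ blocks that are so far apart as to be independent. Hence, a given block lies in a cluster of $k$ or more blocks with probability at most $(Cp_n^{1/C})^k$. This usual Peierls estimate has two consequences.

First, the probability that some cluster has more than $L/4$ blocks tends to zero as $L\to\infty$. On this event we use $|\int\kappa\cdot\phi\,d\mu|=|\int\tau\cdot\phi'd\mu|\leqslant\sqrt{\mu_{\rm tot}X}$, which gives a negligible contribution. We may therefore assume that no cluster wraps around the sample.

Second, let $k_Q$ be the number of blocks in the largest cluster that touches a block $Q$. Let $N_Q$ be the number of reference points within a distance $C'$ of $Q$. Consider the sum of a fixed polynomial in $n$, $k_Q$, and $N_Q$ over all blocks within a distance $C'$ of a bad block. By the Cauchy--Schwarz inequality, its mean is at most $C'L^2/n$. We call a quantity \emph{rare} if it is bounded by such a sum.

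\subsubsection{Interpolation of the potential}
Let $z$ be a node of a good block, and let $X_z$ be the part of $X$ dissipated within $30a$ of $z$. Then $\sum_zX_z\leqslant CX$. Extend each segment $S\in\cS_z$ to an arc of length $40a$ with the same midpoint. Let $e_S$ be the integral of $|\phi'|^2$ over this arc, and let $m_S$ be the value of $\phi$ at the midpoint.

Suppose that the directions of $S,S'\in\cS_z$ differ by at least $\pi/6$. Their tangent lines meet within $16a$ of both midpoints, and the extended arcs deviate from these lines by $O(Ka^2)$. The arcs therefore cross. Since wires have no self-intersections, the crossing is a junction of two wires $i$ and $k$. Following the two arcs, we find
\[
|m_S-m_{S'}|^2\leqslant Ca(e_S+e_{S'})+3|\phi_i-\phi_k|^2 .
\]
Each point of a wire lies in at most $C$ extended arcs. By Eq.~\eqref{eq:count}, the sum over all such pairs is at most $C(na^2+b)X_z\leqslant CX_z$.

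Every segment of $\cS_z$ forms such a pair either with all of $\cH_z$ or with all of $\cV_z$. Moreover, all of $\cH_z$ is paired with all of $\cV_z$. Let $\bar\phi_z$ be the mean of $m_S$ over $\cH_z$. By Jensen's inequality, its squared distance from the mean over $\cV_z$ is at most $CX_z/(na)^2$. Comparing each $m_S$ with the appropriate mean in the same way gives $\sum_{\cS_z}|m_S-\bar\phi_z|^2\leqslant CX_z/(na)$. The squared oscillation of $\phi$ on $S$ is at most $2ae_S$. Hence,
\begin{equation}\label{eq:poincare}
\sum_{S\in\cS_z}\sup_S|\phi-\bar\phi_z|^2\leqslant CaX_z .
\end{equation}
If $z$ and $z'$ are vertices of a triangle in a good block, then $\cH_z\subset\cS_{z'}$. Equation~\eqref{eq:poincare} thus yields
\begin{equation}\label{eq:neighbors}
|\bar\phi_z-\bar\phi_{z'}|^2\leqslant C(X_z+X_{z'})/n .
\end{equation}

Set $\bar\phi_z=0$ at the nodes that belong to no good block. Let $\bar\phi(x)$ be the piecewise linear interpolation of the nodal values, and put $\psi=\phi-\bar\phi$. Let $\Omega$ be the union of the good blocks. Summing Eqs.~\eqref{eq:poincare} and \eqref{eq:neighbors}, and using $\mu(\triangle)\leqslant Cn|\triangle|$, we obtain
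\begin{gather}
\int_\Omega|\nabla\bar\phi|^2dx\leqslant\frac{CX}n,\qquad\int_\Omega|\psi'|^2d\mu\leqslant CX,\label{eq:int1}\\
\int_\Omega|\psi|^2d\mu\leqslant Ca^2X,\quad\sum_{S\subset\Omega}\sup_S|\psi|^2\leqslant CaX.\label{eq:int2}
\end{gather}
The last bound follows from the preceding two, since $\sup_S|\psi|^2\leqslant C\int_S(a^{-1}|\psi|^2+a|\psi'|^2)ds$.

\subsubsection{Contribution of the wires}
Far from a wire, the field $v$ of Sec.~\ref{sec:shape} has a single-valued harmonic conjugate $\tilde v=O(1/|x|)$, and $\nabla v$ is the rotated gradient of $\tilde v$. Multiply $\tilde v$ by a cutoff function that decreases to zero at a large radius. This turns $\nabla v$ into a matrix field $J_\gamma$ with compact support, such that
\[
\operatorname{div}J_\gamma=\kappa\,ds,\qquad\int|J_\gamma|^2dx\leqslant\cE+\varepsilon .
\]
The same radius serves for all shapes. Let $A_\gamma$ be the convolution of $J_\gamma$ with a smooth radial kernel. By dominated convergence, the kernel can be chosen so narrow that $\langle\int|J_\gamma-A_\gamma|^2dx\rangle\leqslant\varepsilon^2$. Choose $\varrho$ so that the wire and both supports lie within $\varrho$ of the reference point. Testing $\operatorname{div}J_\gamma$ against the coordinates gives
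\[
\int A_\gamma\,dx=\int J_\gamma\,dx=\int_\gamma\tau\otimes\tau\,ds .
\]
Therefore, the fields $A^0=\sum_iA_i-G_0\Id$ and $\sum_i(J_i-A_i)$ have zero means, and
\begin{equation}\label{eq:moments}
\Ex|A^0|^2\leqslant n(\langle\cE\rangle+\varepsilon),\quad
\Ex\Big|\sum_i(J_i-A_i)\Big|^2\leqslant n\varepsilon^2 .
\end{equation}
Let $\cA(x)$ be the maximum of $|A^0|+|\nabla A^0|$ over the block that contains $x$. Applying the variance formula to the derivatives of $A^0$ up to the third order, and then the Sobolev inequality, we get $\Ex\cA^2\leqslant C'n$.

Call a wire \emph{good} if its reference point is farther than $\varrho$ from every bad block, and \emph{bad} otherwise. The total length of the bad wires is rare. Their contribution to $\int\kappa\cdot\phi\,d\mu=-\int\tau\cdot\phi'd\mu$ is thus negligible. For the good wires, we write $\phi=\bar\phi+\psi$ and begin with $\bar\phi$.

The constant field $G_0\Id$ has to be steered around the bad blocks. Define a map $\Theta$ on the block corners as follows. All the corners of a cluster are sent to one chosen corner of that cluster, and all other corners stay in place. Interpolate linearly on the two triangular halves of each block. Since no cluster wraps, $\Theta(x)-x$ is periodic. The matrix field
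\[
B=\begin{pmatrix}\partial_2\Theta_2&-\partial_1\Theta_2\\-\partial_2\Theta_1&\partial_1\Theta_1\end{pmatrix}
\]
is periodic and has divergence-free rows. It vanishes on the bad blocks, equals $\Id$ on blocks that touch no bad block, and obeys $|B|\leqslant C(1+k_Q)$ on every block $Q$. We put
\[
J=\sum_{i\text{ good}}J_i-G_0B,\qquad A=\zeta A^0,
\]
where $\zeta(x)$ is the smaller of unity and the distance from $x$ to the bad blocks. Both fields vanish outside $\Omega$, and
\begin{equation}\label{eq:flux}
\sum_{i\text{ good}}\int\kappa_i\cdot\bar\phi\,ds=-\int J:\nabla\bar\phi\,dx .
\end{equation}
Farther than $2\varrho+3$ from the bad blocks, $J-A=\sum_i(J_i-A_i)$. The integral of $|J-A|^2$ over the remaining region is rare. By Eqs.~\eqref{eq:int1} and \eqref{eq:moments}, replacing $J$ with $A$ in Eq.~\eqref{eq:flux} causes an error of size at most $C\varepsilon$.

On a triangle, $\nabla\bar\phi$ is constant and $A$ varies by at most $Ca\cA$. Equation~\eqref{eq:fabric} then gives
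\begin{multline*}
\left|\int A:\nabla\bar\phi\,dx-\frac1{G_0}\int A\tau\cdot\bar\phi'\,d\mu\right|\\
\leqslant C(\delta+a)\int_\Omega\cA\,|\nabla\bar\phi|\,dx .
\end{multline*}
By Eq.~\eqref{eq:int1}, this is negligible. Next, we integrate by parts around each wire and use $|(A\tau)'|\leqslant C\cA$ together with Eq.~\eqref{eq:int2}:
\begin{multline*}
\frac1{G_0}\left|\int A\tau\cdot\psi'd\mu\right|=\frac1{G_0}\left|\int_\Omega(A\tau)'\cdot\psi\,d\mu\right|\\
\leqslant\frac{Ca}{\sqrt n}\left(\int\cA^2dx\right)^{1/2}\sqrt X .
\end{multline*}
This is negligible too. Up to a term of size $C\varepsilon$, expression~\eqref{eq:flux} is therefore $-G_0^{-1}\int A\tau\cdot\phi'd\mu$. The modulus of the latter is at most $Y_{\rm w}\sqrt{X_{\rm w}}$, where
\[
Y_{\rm w}^2=\frac1{G_0^2}\int|A\tau|^2d\mu\leqslant\frac1{G_0}\int\left[|A^0|^2+C(\delta+a)\cA^2\right]dx .
\]
Here, Eq.~\eqref{eq:fabric} was used once more. By Eq.~\eqref{eq:moments},
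\begin{equation}\label{eq:Yw}
\frac{\Ex Y_{\rm w}^2}{L^2}\leqslant\frac{2(\langle\cE\rangle+\varepsilon)}{\bar\ell}+o(1).
\end{equation}

\subsubsection{Contribution of the junctions}
It remains to estimate $\sum_{i\text{ good}}\int\kappa_i\cdot\psi_i\,ds$. In this step, only junctions with a crossing angle between $\varepsilon$ and $\pi-\varepsilon$ are counted. By Eq.~\eqref{eq:junc}, there are $\lambda_\varepsilon=\lambda\cos\varepsilon$ of them per unit length. Two wires have at most $C'$ such junctions. Indeed, cut both wires into arcs along which the tangent turns by less than $\varepsilon/4$. Two such arcs that cross at an angle of at least $\varepsilon$ have no second common point, since the common chord would be within $\varepsilon/4$ of both tangents.

On the wire $i$, define the vector measure
\[
\nu_i=\kappa_i\,ds-\frac1{\lambda_\varepsilon}\sum_p[\kappa_i(p)-\kappa_k(p)]\,\delta_p .
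\]
The sum runs over the junctions $p$ of this wire, $k$ is the other wire at $p$, and $\delta_p$ is the unit point mass. For a segment $S$ of the wire $i$, let $M_S(s)$ be the $\nu_i$-measure of the part of $S$ up to the point $s$, and let $s_S$ be the end point of $S$. Given the wire $i$, Eq.~\eqref{eq:junc} shows that $M_S(s)$ has zero mean. Its variance is at most $C'a/n$, because any other wire contributes at most $C'$ junctions.

Integration by parts gives
\[
\int_S\psi\cdot d\nu_i=\psi(s_S)\cdot M_S(s_S)-\int_SM_S\cdot\psi'ds .
\]
By Eqs.~\eqref{eq:int1} and \eqref{eq:int2}, the sum over all segments of the good wires is at most $Y\sqrt X$, where
\[
Y^2=C\sum_S\left(a|M_S(s_S)|^2+\int_S|M_S|^2ds\right).
\]
The mean number of segments is at most $CnL^2/a$, so $\Ex Y^2\leqslant C'aL^2$. This term is negligible, and we are left with
\begin{equation}\label{eq:jsum}
\frac1{\lambda_\varepsilon}\sum_{i\text{ good}}\sum_p[\kappa_i(p)-\kappa_k(p)]\cdot\psi_i(p).
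\end{equation}

Let $N_S$ be the number of junctions between $S$ and the bad wires. By Eq.~\eqref{eq:int2}, these junctions contribute at most $C'(\sum_SN_S^2)^{1/2}\sqrt X$. The sum $\sum_SN_S^2$ is rare, so this is negligible.

A junction of two good wires occurs twice in Eq.~\eqref{eq:jsum}. Since $\bar\phi$ depends only on the position, its total contribution is $\lambda_\varepsilon^{-1}(\kappa_i-\kappa_k)\cdot(\phi_i-\phi_k)$. This vanishes when $b=0$. In general, the sum of these terms is at most $Y_{\rm j}\sqrt{X_{\rm j}}$ in modulus, where $Y_{\rm j}^2=b\lambda_\varepsilon^{-2}\sum|\kappa_i-\kappa_k|^2$ and the sum runs over all counted junctions. By Eq.~\eqref{eq:junc},
\begin{equation}\label{eq:Yj}
\frac{\Ex Y_{\rm j}^2}{L^2}=\frac{bn\langle\cW\rangle}{\lambda_\varepsilon}=\frac{\pi b\langle\cW\rangle}{2\bar\ell\cos\varepsilon}.
\end{equation}

Finally, $Y_{\rm w}\sqrt{X_{\rm w}}+Y_{\rm j}\sqrt{X_{\rm j}}\leqslant(Y_{\rm w}^2+Y_{\rm j}^2)^{1/2}\sqrt X$. By Eqs.~\eqref{eq:Yw} and \eqref{eq:Yj}, the size of $\int\kappa\cdot\phi\,d\mu$ is at most
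\[
y=\left[\frac{2(\langle\cE\rangle+\varepsilon)}{\bar\ell}+\frac{\pi b\langle\cW\rangle}{2\bar\ell\cos\varepsilon}\right]^{1/2}+C\varepsilon .
\]
Letting $\varepsilon\to0$ in Eq.~\eqref{eq:goal} gives $\limsup(G_0-G)\leqslant\Delta$. Together with Eq.~\eqref{eq:liminf}, this proves Eq.~\eqref{eq:main2}.

\subsection{Optimal shape}
Substituting the fields~\eqref{eq:cap} into Eq.~\eqref{eq:Edef}, we obtain
\begin{equation}\label{eq:Ecap}
\cE\geqslant\frac{\ell^2}{4\pi c^2}.
\end{equation}
For a closed wire, there is the classical inequality $\ell\geqslant2\pi c$.\cite{Polya} We recall its proof in order to identify the case of equality. Since the curve is rectifiable, the derivative of the map~\eqref{eq:f} belongs to the Hardy class $H^1$, and the length is the integral of its modulus.\cite{Pommerenke} Hence,
\[
\ell=\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta\geqslant\operatorname{Re}\int_0^{2\pi}f'(e^{i\theta})\,d\theta=2\pi c .
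\]
Equality requires $f'$ to be real on the unit circle. Its Fourier coefficients with positive indices vanish, so those with negative indices then vanish as well. Thus, $f'=c$, and the wire is a circle.

Since $\cE=\infty$ for open wires and $\cE=\pi$ for circles, we conclude that
\begin{equation}\label{eq:iso}
\cE\geqslant\pi,\ \text{ with equality only for circles.}
\end{equation}
Circles are known to minimize many other nonlocal energies of curves.\cite{Abrams} We have not found Eq.~\eqref{eq:iso} among those results.

A closed wire without corners has $\int|\kappa|\,ds\geqslant2\pi$. Therefore, $\cW\geqslant4\pi^2/\ell$, with equality for circles. Moreover, $\langle1/\ell\rangle\geqslant1/\bar\ell$, with equality only if the length is constant. Together with Eq.~\eqref{eq:iso}, this proves Eq.~\eqref{eq:main3} and its case of equality.

Now compare equal rings with any mixture that has the same mean length and does not consist of circles alone. By Eqs.~\eqref{eq:main2}, \eqref{eq:main3}, and \eqref{eq:liminf}, \emph{the rings have strictly greater conductance for all sufficiently large $n$}. The transparencies are equal, so the rings also have the greater figure of merit.

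For closed wires, the comparison is uniform over the shapes. Let all the wires be closed and have the length $2\pi r$. Then $c\leqslant r$, and $r_g\leqslant r$ by Wirtinger's inequality. Equation~\eqref{eq:mix} gives, at every density and for any shapes,
\begin{equation}\label{eq:universal}
R_\Box\geqslant\frac1{\pi nr}+\frac{b+2r/\pi}{4\pi n^2r^4}.
\end{equation}
By Eq.~\eqref{eq:main2}, rings attain this bound up to $o(n^{-2})$, i.e., up to $o(1)$ in the conductance. Thus, even a closed shape that is optimized anew at each density can gain at most $o(1)$ over rings.

\subsection{Comparison with published results}
Equation~\eqref{eq:universal} differs from the MFA~\eqref{eq:MFA} as if a piece of wire of length $2r/\pi$ had been added to each junction. This addition comes from the energy $\cE$, i.e., from the fluctuating potential that the wires induce in the surrounding network. The MFA neglects these fluctuations.

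For rings whose radii lie between two positive constants, $\cE=\pi$ and $\cW=2\pi/r$, so that
\[
G=\pi n\langle r\rangle-\frac1{2\langle r\rangle}-\frac{\pi b\langle1/r\rangle}{4\langle r\rangle}+o(1).
\]
With perfect junctions, size dispersity at a fixed mean radius changes neither the limiting slope nor the limiting intercept. With resistive junctions, it lowers the intercept.

The simulation of Ref.~\onlinecite{Azani19} for equal rings with $b=0$ was fitted by $G\approx0.45+1.246\,(n/n_c-1)$, where $n_c\approx0.38955$. At $n=9n_c$, this fit gives $10.42$. For $r=1$, the estimate of that work gives $8.93$, the MFA gives $11.01$, and Eq.~\eqref{eq:universal} gives $G\leqslant10.54$. Since that simulation used finite samples, this comparison is only an illustration.

\section{Conclusion}\label{sec:concl}
The sheet conductance of random networks of curved wires has been bounded from above at every number density. For dense networks of smooth closed wires, it has been determined up to a vanishing error for any shape, any size dispersity within the stated bounds, and any fixed junction resistance. The shape enters the intercept through two energies, and the circle minimizes both. The advantage of nanorings is therefore greater than the absence of dead ends would suggest: they also outperform every other closed loop of the same length.

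Our results concern the planar model, in which every crossing is a junction, and wires without branches. The comparison between shapes is asymptotic. It does not contradict the advantage of sticks found at moderate densities,\cite{MFAarcs} but it shows that this ordering must eventually reverse. We have not determined the density at which the reversal occurs.

\begin{thebibliography}{99}
\bibitem{Hecht} D.~S. Hecht, L.~Hu, and G.~Irvin, Adv. Mater. \textbf{23}, 1482 (2011).
\bibitem{Haacke} G.~Haacke, J. Appl. Phys. \textbf{47}, 4086 (1976).
\bibitem{Azani18} M.-R. Azani and A.~Hassanpour, Chem. Eur. J. \textbf{24}, 19195 (2018).
\bibitem{Azani19} M.-R. Azani, A.~Hassanpour, Yu.~Yu. Tarasevich, I.~V. Vodolazskaya, and A.~V. Eserkepov, J. Appl. Phys. \textbf{125}, 234903 (2019); arXiv:1904.06481.
\bibitem{Kumar} A.~Kumar and G.~U. Kulkarni, J. Appl. Phys. \textbf{119}, 015102 (2016).
\bibitem{MFArings} Yu.~Yu. Tarasevich, A.~V. Eserkepov, and I.~V. Vodolazskaya, J. Appl. Phys. \textbf{130}, 244302 (2021); arXiv:2111.06129.
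\bibitem{MFAmix} Yu.~Yu. Tarasevich and A.~V. Eserkepov, arXiv:2211.04055 (2022).
\bibitem{MFAarcs} Yu.~Yu. Tarasevich, A.~V. Eserkepov, and I.~V. Vodolazskaya, arXiv:2301.12795 (2023).
\bibitem{Durand} M.~Durand and D.~Weaire, Phys. Rev. E \textbf{70}, 046125 (2004); arXiv:nlin/0504017.
\bibitem{EMT} Yu.~Yu. Tarasevich, arXiv:2611.07491 (2026).
\bibitem{Hicks} J.~Hicks, J.~Li, C.~Ying, and A.~Ural, J. Appl. Phys. \textbf{123}, 204309 (2018).
\bibitem{Last} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, Cambridge, 2017).
\bibitem{Weissberg} H.~L. Weissberg, J. Appl. Phys. \textbf{34}, 2636 (1963).
\bibitem{Torquato} S.~Torquato, \emph{Random Heterogeneous Materials} (Springer, New York, 2002).
\bibitem{Polya} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, Princeton, 1951).
\bibitem{Pommerenke} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps} (Springer, Berlin, 1992), Chap.~6.
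\bibitem{Abrams} A.~Abrams, J.~Cantarella, J.~H.~G. Fu, M.~Ghomi, and R.~Howard, Topology \textbf{42}, 381 (2003); arXiv:math/0105138.
\end{thebibliography}

\end{document}
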